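\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{definition}{{\bf Definition}}
\newtheorem*{remark}{{\bf Remark}}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\osv}{\omega_{\text{\rm s-vort}}}

\begin{document}

\baselineskip=16pt

\title[Singular Abelian Vortices by a Contraction]
{Singular Abelian Vortices by a Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the abelian vortex equation on a parabolic line bundle over a compact
Riemann surface whose metric has conical or degenerate points. Baptista and
Biswas proved that it has a unique solution whenever the area is large enough,
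and they found the K\"ahler class of the moduli space. We give short proofs of
both theorems. First we show that, after one Poisson equation is solved, the
vortex equation becomes the fixed point equation of a contraction in the
supremum norm. This covers all weights at once and removes an extra hypothesis
on the sphere. We then read the K\"ahler class from a local potential for the
$L^2$-metric.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi\not\equiv 0$ be a holomorphic section of a line bundle $L$ of degree
$d$ over a compact connected Riemann surface $X$ of genus $g$. Given a K\"ahler
form $\omega$ and positive constants $e^2$ and $\tau$, the vortex equation asks
for a hermitian metric $h$ on $L$ whose Chern curvature satisfies
\begin{equation}\label{vortex}
 iF_h \,+\, e^2\big(|\phi|_h^2-\tau\big)\,\omega \ =\ 0\, .
\end{equation}
For smooth data Bradlow \cite{Br} showed that there is exactly one solution when
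$e^2\tau\,{\rm Vol}\,X>2\pi d$. The moduli space of solutions is then
${\rm Sym}^d(X)$. It carries an $L^2$-metric, whose K\"ahler class was found by
Manton and Nasir \cite{MN}; see also \cite{Pe, Ba}.

We allow singularities on a finite set $S\subset X$, and write
$X'=X\setminus S$. Each $x\in S$ is given real weights $\alpha=\alpha(x)\geq 0$
and $\beta=\beta(x)>-1$, either of which may be zero. In a holomorphic coordinate
$z$ centered at $x$ and a holomorphic frame of $L$ we require
\begin{equation}\label{local}
 \omega \,=\, f\,|z|^{2\beta}\; i\,\dd z\wedge\dd\bar z\, ,
 \qquad\quad h \,=\, \ee^{u}\,|z|^{2\alpha}\, ,
\end{equation}
with $f$ smooth and positive and $u$ bounded. Over $X'$ both $\omega$ and $h$ are
smooth and positive. The case of smooth $\omega$ is due to Biquard and
Garc\'{\i}a-Prada \cite{BG}. The general existence theorem and the formula for
the K\"ahler class are Theorems 2.1 and 4.1 of Baptista and Biswas \cite{BB}, and
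they carry the same numbers below.

The existence proof in \cite{BB} has two stages. For $\beta\geq 0$ it invokes the
work of Kazdan and Warner \cite{KW} on the equation $\Delta u+a\,\ee^u=b$.
Negative weights are then removed by passing to a ramified Galois cover, which
requires an additional hypothesis when $X=\CC\mathbb{P}^1$. One could avoid the
cover by quoting more of the nonlinear theory, since singular coefficients have
been treated by McOwen \cite{Mc}, by Troyanov \cite{Tr} and, in the
Monge--Amp\`ere setting, in \cite[Theorem 4.1]{EGZ}. The usual proofs in that
theory construct barriers and pass to the limit in a monotone sequence (see also
\cite[\S 3]{NO}), or minimize a functional with the help of Trudinger's
inequality, or apply Schauder's fixed point theorem. Each of them needs a further
argument for uniqueness.

Here we quote only linear theory. Normalize $a$ and $b$ to have the same
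integral, and solve $\Delta w=b-a$. The equation for $v=u-w$ is
\[
 \Delta v \ =\ a\,\big(1-\ee^{v+w}\big)\, .
\]
All the zeros and poles of the problem now sit in the overall factor $a$. This
factor does not enter the estimates, because $f\mapsto(\Delta+a)^{-1}(af)$ never
increases the supremum norm. As a result the classical iteration, the one used in
\cite{KW}, is a strict contraction on an arbitrarily large ball of $C^0(X)$, and
Banach's theorem gives existence and uniqueness together. The substitution is
modeled on the usual normal form of the K\"ahler--Einstein equation with negative
curvature. Section 2 contains this proof.

Sections 3 and 4 deal with the $L^2$-metric. In \cite{BB} its class is obtained
by adapting the fiber integral formula of \cite{Pe, Ba} for the curvature of a
universal bundle, and then comparing cohomology classes on the symmetric products
of $X$ and of its cover. We instead differentiate one quadratic functional twice.
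This gives a K\"ahler potential with three terms: two of them produce the two
terms of the class, and the third is a global function. That the action of the
scalar equation should be a K\"ahler potential is an idea of Chen and Manton
\cite{CM}, who used a regularized action for vortices on the plane. Related
formulae appear in \cite{EINOS} and \cite[\S 5]{MOS}. The version proved here
needs no regularization, and holds for every genus and all weights.

\section{Existence and uniqueness of solutions}

Write $|\alpha|=\sum_{x\in S}\alpha(x)$ and
\begin{equation}\label{c}
 c\ :=\ \tau\,{\rm Vol}_\omega X\,-\,\frac{2\pi}{e^2}\,\big(d+|\alpha|\big)\, .
\end{equation}

\begin{theorem}\label{existence}
Suppose that $c>0$. Then exactly one smooth hermitian metric $h$ on $L|_{X'}$
solves \eqref{vortex} and has the form \eqref{local} near $S$. At a point of $S$
with weights $\alpha,\beta$, the function $u$ in \eqref{local} is of class
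$C^{k(\alpha,\beta)}$. The curvature of $h$ is integrable, and
\begin{equation}\label{flux}
 \int_{X'}F_h\ =\ -2\pi i\,\big(d+|\alpha|\big)\, .
\end{equation}
\end{theorem}

\begin{definition}
Put $\nu(\mu)=\infty$ for integer $\mu$, and $\nu(\mu)=\lfloor\mu\rfloor$ for
other $\mu$. Then $k(\alpha,\beta)=2+\min\{\nu(\beta),\,\nu(\alpha+\beta)\}$ if
$\beta\geq0$, and $k(\alpha,\beta)=0$ if $\beta<0$.
\end{definition}

\begin{remark}
The sphere with exactly one negative weight $\beta$, which is excluded in
\cite{BB}, is allowed here.
\end{remark}

Fix a smooth K\"ahler form $\omega_0$ on $X$ and write $\omega=\rho\,\omega_0$.
Since every $\beta$ exceeds $-1$, we can fix $p\in(1,\infty)$ with $\rho\in L^p$.
Define $\Delta$ by $(\Delta u)\,\omega_0=-i\partial\db u$, so that subharmonic
functions have $\Delta u\leq0$. Let $W$ be the Sobolev space $W^{2,p}(X)$. We use
the following standard linear facts; see \cite{GT} for the underlying estimates.
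\begin{itemize}
\item[(L1)] $W$ embeds in $W^{1,2}$ and in $C^{0,\gamma}$ for small $\gamma>0$.
In particular it embeds compactly in $C^0$.
\item[(L2)] The kernel of $\Delta:W\to L^p$ consists of the constants, and its
image consists of the functions with integral zero.
\item[(L3)] If $u\in W$ and $\Delta u$ is $C^{j,\gamma}$ on an open set, where
$0<\gamma<1$, then $u$ is $C^{j+2,\gamma}$ there.
\end{itemize}

\begin{proof}[{\bf Proof of Theorem \ref{existence}}]
Choose a smooth metric $h_0$ on $L|_{X'}$ that equals $|z|^{2\alpha}$ near each
point of $S$, in the frames of \eqref{local}. Its curvature vanishes near $S$.
Since $i\partial\db\log|z|^2=2\pi\delta_0$, we have
$\int_{X'}iF_{h_0}=2\pi(d+|\alpha|)$. As in \cite{Br}, put $h=\ee^uh_0$. Then
$iF_h=iF_{h_0}+(\Delta u)\,\omega_0$, and we are looking for bounded smooth
solutions on $X'$ of
\begin{equation}\label{scalar}
 \Delta u+a\,\ee^u\,=\,b\, ,\qquad
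 a:=e^2\rho\,|\phi|^2_{h_0}\, ,\qquad
 b:=e^2\tau\rho-iF_{h_0}/\omega_0\, .
\end{equation}
Both coefficients lie in $L^p$. Moreover $a>0$ almost everywhere, and
$\int_Xb\,\omega_0=e^2c>0$. By Lemma \ref{nonlinear} below, \eqref{scalar} has
exactly one solution in $W$.

Every bounded solution $u$ on $X'$ belongs to $W$. Indeed, by (L2) the $L^p$
function $b-a\,\ee^u$ agrees, on a small disk around a point of $S$, with
$\Delta u'$ for some $u'\in W$. Then $u-u'$ is bounded and harmonic on the
punctured disk, so it extends harmonically. This proves uniqueness.

The solution $u\in W$ is H\"older continuous by (L1), which is all that is claimed
at points with $\beta<0$. Applying (L3) repeatedly to $\Delta u=b-a\,\ee^u$, we
see that $u$ is $C^{j+2,\gamma}$ wherever $a$ and $b$ are $C^{j,\gamma}$, for small
$\gamma$. In particular $u$ is smooth on $X'$. Near a point of $S$, the functions
$a$ and $b$ are smooth multiples of $|z|^{2(\alpha+\beta)}$ and $|z|^{2\beta}$. For
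$\mu\geq0$ the function $|z|^{2\mu}$ is smooth if $\mu$ is an integer. Otherwise it
is $C^{\lfloor\mu\rfloor,\gamma}$ for small $\gamma$, because
$2\mu>\lfloor\mu\rfloor$. This gives $u\in C^{k(\alpha,\beta)}$ when $\beta\geq0$.
Finally $\Delta u$ lies in $L^p$ and has integral zero, whence \eqref{flux}.
\end{proof}

In the two lemmas all functions are real, and $a$ is any non-negative element of
$L^p$ with positive integral.

\begin{lemma}\label{linear}
The operator $\Delta+a:W\to L^p$ is an isomorphism, and
\[
 \big\|(\Delta+a)^{-1}(af)\big\|_\infty\ \leq\ \|f\|_\infty
 \qquad\text{for all } f\in C^0(X)\, .
\]
\end{lemma}

\begin{proof}
Let $v\in W$ satisfy $\Delta v=a(f-v)$. Then $v$ is subharmonic on the open set
$\{v>\|f\|_\infty\}$. If this set is not empty, it contains all the maximum points
of $v$, and the strong maximum principle makes $v$ constant on $X$. But then
$a(f-v)=0$ with $f-v<0$, which is impossible. The same applies to $-v$, so
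$\|v\|_\infty\leq\|f\|_\infty$.

Taking $f=0$ shows that $\Delta+a$ is injective. By (L1) and (L2) it is a compact
perturbation of an operator of index zero, so it is an isomorphism.
\end{proof}

\begin{lemma}\label{nonlinear}
If $b\in L^p$ has positive integral, then $\Delta u+a\,\ee^u=b$ has exactly one
solution $u\in W$.
\end{lemma}

\begin{proof}
Shifting $u$ by a constant rescales $a$, so we may assume that $a$ and $b$ have the
same integral. Take $w\in W$ with $\Delta w=b-a$. The equation for $v=u-w$ is
$\Delta v=a(1-\ee^{v+w})$. Choose any $m\geq\|w\|_\infty$, put
$\lambda=\ee^{2m}$, and add $\lambda av$ to both sides. The equation becomes
\begin{equation}\label{fixed}
 v\,=\,(\Delta+\lambda a)^{-1}\big(\lambda a\,N(v)\big)\, ,\qquad
 N(v):=v+\lambda^{-1}\big(1-\ee^{v+w}\big)\, .
\end{equation}
At each point of $X$, regard $N$ as a function of the real number $v\in[-m,m]$.
Since $|w|\leq m$, we have
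\[
 0\,\leq\,N'\,\leq\,1-\ee^{-4m}\, ,\qquad N(-m)\,\geq\,-m\, ,\qquad
 N(m)\,\leq\,m\, .
\]
Thus $N$ is a strict contraction of the ball $\{\|v\|_\infty\leq m\}\subset C^0(X)$
into itself. By Lemma \ref{linear}, applied to $\lambda a$, so is the right-hand
side of the equation in \eqref{fixed}. Hence this ball contains exactly one
solution, and it lies in $W$. As $m$ can be arbitrarily large, there is no other.
\end{proof}

\section{K\"ahler potential on the moduli space}

From now on $c>0$ and $d\geq1$. A pair $(L,\phi)$ is determined up to isomorphism
by the divisor of $\phi$, so Theorem \ref{existence} identifies the moduli space of
vortices with $M={\rm Sym}^d(X)$.

We recall the definition of its metric. For $(0,1)$-forms and for sections of $L$,
put
\[
 (\xi,\xi')=\int_X i\,\overline{\xi'}\wedge\xi\, ,\qquad
 (\sigma,\sigma')_h=\int_X\langle\sigma,\sigma'\rangle_h\;\omega\, ,
\]
both linear in the first variable. A variation of a unitary connection $A$ and a
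section $\phi$ is recorded by the pair $(\xi,\sigma)=(\delta A^{0,1},\delta\phi)$.
Such pairs carry the hermitian product
\begin{equation}\label{product}
 \big\langle\!\big\langle(\xi,\sigma),(\xi',\sigma')\big\rangle\!\big\rangle
 \ =\ \frac{1}{e^2}\,(\xi,\xi')\,+\,(\sigma,\sigma')_h\, .
\end{equation}
For a complex function $f$ of class $W$ let $G(f)=(-\db f,\,f\phi)$. The
infinitesimal gauge transformations are the $G(f)$ with $f$ imaginary. The
$L^2$-norm of a tangent vector to $M$ is the norm of its horizontal representative,
that is, the one orthogonal to these directions for the real part of
\eqref{product}.

\begin{remark}
In Riemannian terms the first summand of the squared norm is
$\frac{1}{2e^2}\int_X|\delta A|^2\,\omega$. This coefficient is written in more than
one way in \cite{BB}. Ours is the value for which \eqref{vortex} is the moment map
equation, and to which the class formula of \cite{BB} corresponds.
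\end{remark}

Keep $(L,\db)$ and $h_0$ fixed as in Section 2. We first represent the divisors near
a given $D\in M$ on this one smooth bundle. Take disjoint coordinate disks centered
at the points of $D$. In each disk a nearby divisor $D_t$ is cut out by a monic
polynomial $P_t(z)$, and $D$ itself by a power $z^n$. The lower coefficients of
these polynomials are holomorphic coordinates $t$ on $M$.

Since $L$ is smoothly isomorphic to $\mathcal{O}_X(D)$, there is a holomorphic
structure $\db+\zeta_D$ on $L$ having a holomorphic section $s_D$ with divisor $D$.
Let $\chi$ be a cut-off function supported in the disks and equal to $1$ near their
centers. Put $g_t=1+\chi\,(z^{-n}P_t-1)$ in each disk, and $g_t=1$ elsewhere. For
$D_t$ close to $D$, the zeros and poles of $g_t$ lie in the interior of
$\{\chi=1\}$, where $g_t$ is meromorphic. So $\db g_t/g_t$ extends by zero to a
smooth form. Take the Hodge decomposition
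\[
 \zeta_D-\db g_t/g_t\ =\ \zeta_t+\db f_t\, ,
\]
with $\zeta_t$ harmonic and $f_t$ of mean zero, and set $s_t=\ee^{f_t}g_t\,s_D$.
Then $\zeta_t$ and $s_t$ are smooth, they depend holomorphically on $t$, and $s_t$
is a holomorphic section of $(L,\db+\zeta_t)$ with divisor $D_t$.

Replacing $\db$ by $\db+\zeta_t$ adds the closed form $\zeta_t-\bar\zeta_t$ to the
Chern connection of $h_0$, and so does not change its curvature. The vortex metric
for $D_t$ is therefore $h=\ee^{u_t}h_0$, where $u_t\in W$ solves
\begin{equation}\label{family}
 \Delta u_t\,+\,e^2\rho\,|s_t|^2_{h_0}\,\ee^{u_t}\ =\ b
\end{equation}
with the same $b$ for all $t$ and all charts. The left side is a smooth
$L^p$-valued function of $(t,u)$, and its derivative in $u\in W$ is invertible by
Lemma \ref{linear}. By the implicit function theorem, $t\mapsto u_t\in W$ is
smooth. We now drop the subscript $t$, and define
\[
 I(u)\ :=\ \int_X u\,\Big(\frac12\,\Delta u-b\Big)\,\omega_0\, .
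\]

\begin{proposition}\label{potential}
The $L^2$-metric is a finite, smooth K\"ahler metric on $M$. In each of the charts
above its K\"ahler form is
\begin{equation}\label{pot}
 \osv\ =\ \frac{i}{2e^2}\,\partial_M\db_M\big[\,(\zeta,\zeta)+I(u)\,\big]\, .
\end{equation}
\end{proposition}

\begin{proof}
Restrict to a complex line in the chart, still with parameter $t$, and write a dot
for $\partial/\partial t$. Multiplication by $\ee^{(u_t-u_{t_0})/2}$ identifies the
hermitian bundle at $t$ with the one at $t_0$. Under this identification the
velocity of the family in the direction of ${\rm Re}\,t$ is
$(\dot\zeta,\dot s)+G({\rm Re}\,\dot u)$. Up to a gauge direction, this is
\[
 V\ :=\ (\dot\zeta,\dot s)+G(\dot u)\ =\
 \big(\dot\zeta-\db\dot u\, ,\ \dot s+\dot u\,s\big)\, .
\]
(Parallel transport by the Chern connection of the family, as used in
\cite[\S3]{BB}, gives this same $V$, since that connection has $t$-component
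$\dot u\,\dd t$.) The norm of $V$ is finite by (L1).

Differentiating \eqref{family} gives
$\Delta\dot u+e^2\rho\,\langle\dot s+\dot us,\,s\rangle_h=0$. Multiply by $\bar f$
and integrate by parts, as (L1) permits. Since the harmonic form $\dot\zeta$ is
orthogonal to $\db f$, the result is
\begin{equation}\label{horizontal}
 \langle\!\langle V,\,G(f)\rangle\!\rangle\,=\,0
 \qquad\text{for every complex $f$ of class $W$.}
\end{equation}
So $V$ is horizontal, and the choice $f=\dot u$ yields
\begin{equation}\label{norm}
 \|V\|^2\ =\ \langle\!\langle(\dot\zeta,\dot s),\,V\rangle\!\rangle\ =\
 \frac{1}{e^2}\,(\dot\zeta,\dot\zeta)\,+\,(\dot s,\,\dot s+\dot us)_h\, .
\end{equation}
On the other hand, \eqref{family} and the case $f=1$ of \eqref{horizontal} give
\[
 \partial_tI(u)\ =\ \int_X\dot u\,(\Delta u-b)\,\omega_0
 \ =\ -e^2\,(\dot us,\,s)_h\ =\ e^2\,(\dot s,\,s)_h\, .
\]
As $s$ and $\dot s$ are holomorphic in $t$ and $h=\ee^uh_0$, it follows that
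$\partial_{\bar t}\partial_tI(u)=e^2(\dot s,\,\dot s+\dot us)_h$. Also
$\partial_{\bar t}\partial_t(\zeta,\zeta)=(\dot\zeta,\dot\zeta)$. Comparison with
\eqref{norm} proves \eqref{pot}.

It remains to check that the metric is definite. If $V=0$, then
$\dot s/s=-\dot u$ is bounded, so each $\dot P/P$ is bounded near the roots of $P$.
Since $\deg\dot P<\deg P$, every $\dot P$ vanishes, and so does the tangent vector.
\end{proof}

\section{K\"ahler class and volume}

Two classes in $H^2(M,\RR)$ occur in the result. The class $\eta$ is Poincar\'e dual
to the hypersurface $H$ of divisors containing a fixed point $x_0$, which we take in
$X'$. The class $\theta$ is the pull-back, by the Abel--Jacobi map, of the theta
class of ${\rm Pic}^d(X)\cong H^1(X,\RR)/H^1(X,\mathbb{Z})$. The latter is
represented by the constant $2$-form
$(\gamma_1,\gamma_2)\mapsto\int_X\gamma_1\wedge\gamma_2$.

\begin{theorem}\label{class}
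For all weights $\alpha\geq0$ and $\beta>-1$ with $c>0$,
\[
 [\osv]\ =\ \pi\Big(\tau\,{\rm Vol}_\omega X-\frac{2\pi}{e^2}\,(d+|\alpha|)\Big)\,\eta
 \ +\ \frac{2\pi^2}{e^2}\,\theta\, .
\]
\end{theorem}

\begin{proof}
By the uniqueness in Theorem \ref{existence}, the function $|s|^2_h$ on $X$ depends
only on the divisor, and not on the chart. By \eqref{family} the same is true of
$\Delta u$, and hence of $u-u(x_0)$. Thus $J:=I\big(u-u(x_0)\big)$ is a smooth
function on all of $M$. Since $\int_Xb\,\omega_0=e^2c$, we have
$I(u)=J-e^2c\,u(x_0)$, and \eqref{pot} becomes
\begin{equation}\label{three}
 \osv\ =\ \pi c\cdot\frac{1}{2\pi i}\,\partial_M\db_M\,u(x_0)
 \ +\ \frac{1}{e^2}\cdot\frac i2\,\partial_M\db_M(\zeta,\zeta)
 \ +\ \frac{i}{2e^2}\,\partial_M\db_MJ\, .
\end{equation}
The last term is exact.

For the first term, consider the global function
$|s|_h^2(x_0)=|s(x_0)|^2_{h_0}\,\ee^{u(x_0)}$ on $M$. By construction
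$s_t(x_0)\in L_{x_0}$ is holomorphic in $t$, and it is either nowhere zero or a unit
times $P_t(x_0)$. It is therefore a reduced local equation for $H$. The
Poincar\'e--Lelong formula gives the identity of currents
\[
 \frac{1}{2\pi i}\,\partial_M\db_M\,u(x_0)\ =\
 [H]\,+\,\frac{1}{2\pi i}\,\partial_M\db_M\log|s|^2_h(x_0)\, .
\]
So the left side is a global form representing $\eta$.

For the second term, note that $t\mapsto\zeta_t$ is a holomorphic lift of the
Abel--Jacobi map to the space of harmonic $(0,1)$-forms. This space is identified
with $H^1(X,\RR)$ by $\xi\mapsto\gamma=(\xi-\bar\xi)/2\pi i$, and the period lattice
then becomes $H^1(X,\mathbb{Z})$. On it the constant form
$\frac i2\partial\db(\zeta,\zeta)$ takes, on two vectors $\xi_1$ and $\xi_2$, the
value
\[
 \frac12\int_X\big(\xi_1\wedge\bar\xi_2+\bar\xi_1\wedge\xi_2\big)
 \ =\ 2\pi^2\int_X\gamma_1\wedge\gamma_2\, .
\]
Its pull-back thus represents $2\pi^2\theta$. Substituting in \eqref{three} completes
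the proof.
\end{proof}

The volume and the total scalar curvature follow as in \cite{MN, Ba, BB}. By
\cite{Ma} we have $c_1(M)=(d+1-g)\,\eta-\theta$, and for $0\leq j\leq d$ the number
$\int_M\eta^{d-j}\theta^j$ equals $g!/(g-j)!$ if $j\leq g$ and zero otherwise.
Expanding $[\osv]^d/d!$, we get
\[
 {\rm Vol}\,M\ =\ \pi^d\sum_{j=0}^{\min\{g,d\}}
 \frac{g!}{j!\,(d-j)!\,(g-j)!}\,\Big(\frac{2\pi}{e^2}\Big)^j c^{\,d-j}\, .
\]
If the scalar curvature is defined as the trace of the Ricci form, its integral is
\[
 \int_M\frac{2\pi\,c_1(M)\,[\osv]^{d-1}}{(d-1)!}\ =\
 2\pi^d\sum_{j=0}^{\min\{g,d-1\}}
 \frac{g!\,(d+1-2g+j)}{j!\,(d-1-j)!\,(g-j)!}\,
 \Big(\frac{2\pi}{e^2}\Big)^j c^{\,d-1-j}\, .
\]
In the corresponding formulae of \cite[\S4]{BB}, the factor $(2\pi/e^2)^j$ is printed
with its value at $e^2=1/2$.

\end{document}
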